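\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{geometry}

\def\eps{\varepsilon}
\def\SSPA{Successive Shortest Path Algorithm}
\def\SA{Simplex Algorithm}
\def\NSA{Network \SA}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\AND}{\textup{\textsc{and}}}
\newcommand{\OR}{\textup{\textsc{or}}}
\newcommand{\ins}[1]{\mathrm{#1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{The Network Simplex Algorithm is PSPACE-mighty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Disser and Skutella proved that the (Network) \SA{} with Dantzig's pivot rule and the \SSPA{} are NP-mighty: any problem in NP can be solved by watching one bit during their execution. Fearnley and Savani raised NP to PSPACE for Dantzig's rule on general linear programs, by a construction that does not yield networks.

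We show that the \NSA{} is PSPACE-mighty with each of five pivot rules: Dantzig's, Bland's, steepest edge, greatest improvement, and Cunningham's. The \SSPA{} is PSPACE-mighty as well if it breaks ties in favor of paths with fewest arcs, while without ties the corresponding prediction problem lies in NP. As consequences, we confirm a conjecture of Adler, Papadimitriou, and Rubinstein for the four classical primal rules, and we obtain an exponential lower bound for Cunningham's rule on networks, as asked for by Avis and Friedmann.
\end{abstract}

\section{Introduction}

An algorithm that runs for exponentially many steps may, along the way, decide problems that are much harder than the one it was written for. Disser and Skutella~\cite{DS} made this idea precise and showed that three basic algorithms for linear programming and minimum-cost flows decide every problem in \NP{} in this sense. They asked whether these algorithms are mightier still, possibly reaching \PSPACE, and they expected similar results for other pivot rules. Since the algorithms work in polynomial space, \PSPACE{} is the most one can hope for. In this paper we show that all three attain it.

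\paragraph{\emph{Related literature.}}
The closest result is due to Fearnley and Savani~\cite{FS}. For Dantzig's rule on general linear programs, they proved that it is \PSPACE-complete to decide whether a given variable enters the basis, and whether it is basic in the optimum that is found. Their programs come from Markov decision processes, and they control the order of pivots by small transition probabilities, which have no counterpart in a network. Adler, Papadimitriou, and Rubinstein~\cite{APR} designed an artificial rule whose \emph{path problem} (is a given basis visited?) is \PSPACE-complete. They conjectured the same for essentially all known deterministic rules, apart from the shadow vertex rule. Their list begins with the four primal rules: Dantzig's rule, steepest edge, greatest improvement, and Bland's rule. Recently, Disser and Mosis~\cite{DM26} carried the hardness results of~\cite{DS,FS} over to Wolfe's minimum-norm-point method. To our knowledge, nothing beyond \NP-hardness was known for the \NSA{} or the \SSPA, and \PSPACE-hardness was not known for any of the other rules below, even on general linear programs.

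\paragraph{\emph{Considered algorithms.}}
We study the primal (Network) \SA{} with the four rules just named and with Cunningham's round-robin rule~\cite{Cun}. All five need exponential time on general linear programs~\cite{KM,GS,Jer,AC,AF}. For networks, Zadeh~\cite{Zad} gave exponential instances for Dantzig's rule and for the \SSPA, whereas Orlin~\cite{Orl} found a polynomial variant of the \NSA. The \SSPA{} needs a convention for choosing among several paths of minimum cost. We use the classical one, which goes back to Edmonds and Karp~\cite{EK}: take a path with fewest arcs.

\paragraph{\emph{Main contribution.}}
We use the following notion from~\cite{DS}.

\begin{definition}\label{def:mighty}
An algorithm \emph{implicitly solves} a decision problem if every instance can be mapped in polynomial time to an input of the algorithm and a bit of its configuration, such that the bit flips during the execution exactly for the yes-instances. The algorithm is \emph{\PSPACE-mighty} if it implicitly solves all problems in \PSPACE.
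\end{definition}

As in~\cite{DS}, we assume that a bit that can be located in polynomial time records whether a given arc is \emph{used}, that is, whether it is basic (\SA) or carries flow (\SSPA). As in~\cite{DS,FS}, the initial basis is part of the input.

\begin{theorem}\label{thm:main}
The \NSA, and hence the \SA, is \PSPACE-mighty with Dantzig's rule, Bland's rule, the steepest edge rule, the greatest improvement rule, and Cunningham's rule. The \SSPA{} is \PSPACE-mighty if ties are broken in favor of paths with fewest arcs. In all six cases, it is \PSPACE-complete to decide whether a given arc is ever used, and whether it carries flow in the solution that is returned.
\end{theorem}

Our instances for the \NSA{} are uncapacitated, all pivots are nondegenerate, and the entering and leaving arcs are always unique. For Dantzig's rule, all costs are nonnegative integers smaller than the number of nodes. For Bland's rule, steepest edge, and greatest improvement, one common instance suffices, in which a single arc has cost~$1$ and all other arcs have cost~$0$. The supplies are exponentially large. This cannot be avoided with such costs, since every nondegenerate pivot decreases the objective by at least one.

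The proof for the \NSA{} has two parts. First, we show that an acyclic monotone circuit can evaluate a quantified Boolean formula if its gates react to their inputs one at a time, in a fixed order of priority. Second, we simulate such circuits by networks. Each large change of flow is preceded by a small pivot whose reduced cost, step size, and cycle length we can prescribe. This lets us impose the priorities on four different rules. For Cunningham's rule, we arrange that the small pivots are undone until their turn has come.

Several ingredients have predecessors. All our counters are variants of the gadget in~\cite{DS}, which in turn simplifies Zadeh's networks~\cite{Zad}. Driving a circuit by an exponential clock is the plan of~\cite{FS}, and Fearnley, Ibsen-Jensen, and Savani~\cite{FIS} evaluate quantified formulas with a counter in the setting of timed games. Hiding long steps behind short ones goes back to Jeroslow~\cite{Jer}. Disser and Mosis~\cite{DM23} make Dantzig's rule and greatest improvement imitate Bland's rule on Markov decision processes. Resetting a structure before it is completed is a central idea in the lower bounds for history-based rules~\cite{Fri,AF}.

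\paragraph{\emph{Further results.}}
The following statements are proved in Appendix~\ref{app:cor}. The first confirms the conjecture of~\cite{APR} for their four primal rules, with a given initial basis.

\begin{corollary}\label{cor:path}
For Dantzig's rule, Bland's rule, steepest edge, and greatest improvement, it is \PSPACE-complete to decide whether the \NSA{} visits a given basis. Determining the number of iterations is \PSPACE-hard, even modulo~$2$.
\end{corollary}

Cunningham proposed his rule for networks, but the lower bound of Avis and Friedmann uses other linear programs. They pose its extension to networks as their first open problem~\cite[Section~6]{AF}.

\begin{corollary}\label{cor:cun}
There are networks with $m$ arcs, for infinitely many~$m$, on which the \NSA{} with Cunningham's rule performs $2^{\Omega(m)}$ nondegenerate pivots.
\end{corollary}

Finally, our result on the \SSPA{} must depend on the tie-breaking rule, unless $\NP=\PSPACE$. The reason is the parametric nature of the algorithm, which was exploited in a similar way for the shadow vertex rule in~\cite{APR}.

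\begin{proposition}\label{prop:np}
There is a tie-breaking rule under which deciding whether the \SSPA{} uses a given arc is in \NP. In particular, the problem is in \NP{} when restricted to instances on which no ties occur.
\end{proposition}

\paragraph{\emph{Outline.}}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:ssp} treats the \SSPA{} and Section~\ref{sec:ns} the \NSA; the two can be read independently. Section~\ref{sec:concl} lists open problems. The proofs of the lemmas are in the appendix.

\section{Preliminaries}\label{sec:prelim}

All data are integers, and parallel arcs are allowed. The decision problems above are in \PSPACE, since we can run the algorithm, with a step counter to detect cycling. It remains to prove hardness.

For the \NSA{} we consider uncapacitated networks with costs $c\geq0$ and supplies $b$ that sum to zero; a negative supply is a demand. The minimum-cost flow problem is then a linear program in standard form whose bases are the spanning trees, and the \NSA{} is the \SA{} for this program. We root all trees at a node~$\zero$. The flow on a tree arc is, up to sign, the total supply of the subtree below it. A tree is \emph{positive} if all its arcs carry positive flow. Its \emph{potentials}~$d$ are defined by $d(\zero)=0$ and $d(u)-d(u')=c(u,u')$ for all tree arcs $(u,u')$. The \emph{gain} of an arc $(u,u')$ is its negated reduced cost $d(u)-d(u')-c(u,u')$. An arc is \emph{improving} if its gain is positive.

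We determine all pivots by the following observation. It holds because the flows of the two trees differ by a multiple of the cycle that $e$ closes.

\begin{proposition}\label{prop:pivot}
Let $T$ and $T'=T+e-e'$ be positive trees. If $e$ enters $T$, then $e'$ is the unique leaving arc, and the step size is the flow on~$e$ in~$T'$.
\end{proposition}

The pivot rules choose an improving arc as follows.
\begin{itemize}
\item \emph{Dantzig's rule} maximizes the gain.
\item \emph{Bland's rule} takes the first improving arc in a given list of all arcs.
\item \emph{Steepest edge} maximizes the gain divided by the Euclidean norm of the edge direction. This norm is the square root of the number of arcs on the cycle. Our proof applies unchanged to every $\ell_p$-norm with $p<\infty$.
\item \emph{Greatest improvement} maximizes the gain times the step size.
\item \emph{Cunningham's rule} scans a given list of all arcs in repeated \emph{rounds}, and pivots on each arc that is improving when the scan reaches it.
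\end{itemize}

\section{\SSPA}\label{sec:ssp}

Starting from the zero flow, the \SSPA{} repeatedly augments along a residual source-sink path of minimum cost. Throughout this section, it takes one with fewest arcs among these paths.

\subsection{A counting gadget for the \SSPA}

We use the gadget of~\cite{DS} to move flow back and forth through an inner network~$H$ in which all costs are zero. Let $(u_1,v_1),\dots,(u_k,v_k)$ be pairs of distinct nodes of~$H$. A \emph{push} from $u$ to $v$ sends one unit along a residual $u$-$v$-path in~$H$ with fewest arcs. A \emph{forward sweep} pushes from $u_j$ to $v_j$ for $j=1,\dots,k$. A \emph{backward sweep} pushes from $v_j$ to $u_j$ for $j=k,\dots,1$.

The network $N_n(H)$ consists of $H$, nodes $s_i,t_i$ for $0\leq i\leq n$, and the following arcs:
\begin{itemize}
\item for $1\leq j\leq k$, \emph{terminal} arcs $(s_0,u_j)$ and $(v_j,t_0)$ of capacity~$1$ and cost $2j-1$;
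\item for $1\leq i\leq n$, \emph{straight} arcs $(s_i,s_{i-1})$, $(t_{i-1},t_i)$ of cost~$0$ and \emph{crossing} arcs $(s_i,t_{i-1})$, $(s_{i-1},t_i)$ of cost $2^{i+1}k$, all four of capacity $2^{i-1}k$.
\end{itemize}
The source is $s_n$ and the sink is $t_n$.

\begin{lemma}\label{lem:sweep}
Provided that every push finds a path, the \SSPA{} on $N_n(H)$ performs $2^n$ sweeps in~$H$, alternately forward and backward, with one push per iteration.
\end{lemma}

\subsection{The \SSPA{} implicitly runs a Turing machine}

Fix a deterministic one-tape Turing machine with polynomially many cells, together with an input. We may assume that the head moves in every step and never leaves these cells. We also assume that the machine accepts by reaching cell~$1$ in a state~$q^*$, which is not the initial state and has no transitions.

We describe the machine by Boolean variables of three kinds. The \emph{head variable} $[q,i]$ says that the head is at cell~$i$ in state~$q$. The \emph{cell variable} $[i,\gamma]$ says that cell~$i$ holds the symbol~$\gamma$. For each head variable $h$ and cell variable~$c$ there is a \emph{pair variable} $\langle h,c\rangle$, which is initially false. A \emph{rule} is a sequence of literals. It is \emph{enabled} if all its literals are true, and \emph{firing} it makes them all false. For each transition that leads from $h=[q,i]$ and $c=[i,\gamma]$ to $h'=[q',i\pm1]$ and $c'=[i,\gamma']$, we include the rules
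\[
\text{read: }\bigl(h,\neg\langle h,c\rangle,c\bigr),\qquad
\text{step: }\bigl(\langle h,c\rangle,\neg\langle h',c'\rangle\bigr),\qquad
\text{write: }\bigl(\neg h',\langle h',c'\rangle,\neg c'\bigr).
\]
Identical write rules are included only once. Starting from the initial configuration, at most one rule is enabled at any time, and three firings simulate one step of the machine.

We now build $H$. A variable $y$ with initial value $\beta\in\{0,1\}$ is represented by a unit-capacity arc $(y^\beta,y^{1-\beta})$ between two new nodes. We identify the literal $y$ with the direction $(y^1,y^0)$ and the literal $\neg y$ with the direction $(y^0,y^1)$. A literal counts as true if its direction is present in the residual network.

For each rule $r$, we join the end of each literal to the start of the next by a \emph{connector}, a new directed path of five uncapacitated arcs. The literals and connectors form the \emph{track} of~$r$, which leads from a node $\alpha_r$ to a node~$\omega_r$ and has $7$ or $13$ arcs. We also add a \emph{bypass}, a new directed path of uncapacitated arcs from $\omega_r$ to $\alpha_r$ that is one arc longer than the track.

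\begin{lemma}\label{lem:fire}
A push from $\omega_r$ to $\alpha_r$ followed by a push from $\alpha_r$ to $\omega_r$ fires $r$ if it is enabled, and otherwise leaves all variables as they were. Each of the two pushes finds a unique path, which is the track or the bypass of~$r$ in one of its two directions.
\end{lemma}

For the $j$-th rule $r$, let $(u_{2j-1},v_{2j-1})=(\omega_r,\alpha_r)$ and $(u_{2j},v_{2j})=(\alpha_r,\omega_r)$. Choose a polynomially bounded $n$ such that $2^n$ is at least three times the number of configurations of the machine. Let $e$ be the arc of the variable $[q^*,1]$.

\begin{lemma}\label{lem:ssp}
If the machine does not accept, the \SSPA{} on $N_n(H)$ never uses~$e$. If it accepts, then $e$ carries flow in the final solution.
\end{lemma}

This proves Theorem~\ref{thm:main} for the \SSPA.

\section{\SA{} and \NSA}\label{sec:ns}

Here we reduce from the \PSPACE-complete problem~\cite{SM} of evaluating a quantified Boolean formula
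\[
\Phi=\forall x_n\,\exists x_{n-1}\cdots\forall x_2\,\exists x_1\ \varphi(x_1,\dots,x_n),\qquad n\text{ even}.
\]

\subsection{A counting gadget that evaluates formulas}\label{sub:circuit}

\begin{definition}
A \emph{switching circuit} is an acyclic circuit built from the constants $\zero,\one$ and from \AND- and \OR-gates with two inputs each, together with a total order of \emph{priority} on the gates. In a \emph{configuration}, every gate selects one of its inputs and takes on the value of that input. A gate is \emph{unstable} if this value is not the \AND{} (respectively \OR) of the values of its inputs. To \emph{switch} a gate is to select its other input. The \emph{run} from an initial configuration repeatedly switches the unstable gate of highest priority, until all gates are stable.
\end{definition}

A gate whose inputs agree is stable with either selection, so it can store a bit. As the circuit is acyclic, information can only be passed on in one direction. We therefore first evaluate $\Phi$ by a program with this property.

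\paragraph{\emph{The program.}}
There are bits $\beta_0,\dots,\beta_{n+1}$, all initially~$1$, and four kinds of instructions. The instruction $\ins{idle}$ does nothing, $\ins{set}(i)$ sets $\beta_i$ to~$1$, and $\ins{clear}$ sets $\beta_0$ to~$0$. The instruction $\ins{test}(i)$ sets both $\beta_i$ and $\beta_{i-1}$ to~$0$ if $\beta_{i-1}=1$, and does nothing otherwise.

Let $2^h$ be the least power of two that is at least $2n+4$. For each $x\in\{0,1\}^n$, in increasing order of $\sum_i x_i2^{i-1}$, the program has the following block of $2^h$ instructions:
\begin{enumerate}
\item $\ins{clear}$ if $\varphi(x)$ is false, and $\ins{idle}$ otherwise;
\item for $i=1,\dots,n+1$: $\ins{test}(i)$ followed by $\ins{set}(i-1)$ if $x_j=1$ for all $j<i$, and twice $\ins{idle}$ otherwise;
\item $\ins{idle}$ for the rest of the block.
\end{enumerate}
With $k=n+h+1$, the instructions are numbered $\tau=0,\dots,2^{k-1}-1$, and the last one is $\ins{idle}$. A Boolean circuit that computes instruction $\tau$ from the bits of $\tau$ can be built in polynomial time.

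\begin{lemma}\label{lem:program}
The bit $\beta_{n+1}$ changes exactly once if $\Phi$ is true, and never otherwise.
\end{lemma}

\paragraph{\emph{The circuit.}}
The \emph{counter} consists of the gate $A_{k+1}=\AND(\one,\zero)$, which initially selects~$\one$, and the gates
\[
A_i=\OR(A_{i+1},B_{i+1}),\qquad B_i=\AND(A_{i+1},B_{i+1})\qquad(1\leq i\leq k),
\]
where $B_{k+1}=\zero$. It \emph{shows} the number $t=\sum_{i=1}^k t_i2^{i-1}$ if $(A_i,B_i)$ has the values $(t_i,1-t_i)$ for all $i\leq k$. The initial selections are those for which it shows~$0$.

Instructions are encoded by \emph{signals} $s_i,r_i,y_i$. For $\ins{set}(i)$ we have $s_i=1$, for $\ins{clear}$ we have $r_0=1$, and for $\ins{test}(i)$ we have $r_{i-1}=r_i=y_i=1$. All other signals are~$0$. Since the counter provides each bit together with its complement, De Morgan's laws give monotone circuits without constants that compute the signals of instruction $\tau$ when the counter shows $2\tau+1$. We end each of these circuits with an \AND{} with~$A_1$, so that all signals are $0$ whenever $A_1$ is.

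The bits of the program are stored in \emph{latches}
\[
L_i=\OR(S_i,r_i)\quad(0\leq i\leq n+1),\qquad\text{where } S_0=s_0,\quad S_i=\OR\bigl(s_i,\AND(y_i,L_{i-1})\bigr).
\]
We have $\beta_i=1$ if $L_i$ selects $S_i$, as it does initially, and $\beta_i=0$ otherwise. All gates other than the counter gates and the latches are called \emph{fast}; their initial selections are arbitrary. In order of decreasing priority, the gates are
\[
\text{the fast gates (in any order)},\qquad L_{n+1},\dots,L_0,\qquad B_1,A_1,\dots,B_k,A_k,\qquad A_{k+1}.
\]

\begin{lemma}\label{lem:latch}
Suppose that all fast gates are stable and that the signals encode an instruction. Then the unstable latches are exactly those whose bit this instruction would change.
\end{lemma}

The run of this circuit executes the program. With a few more gates, we can also make the final configuration predictable up to a single bit.

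\begin{lemma}\label{lem:circuit}
From $\Phi$ we can compute in polynomial time a switching circuit, an initial configuration, a gate~$o$, and two configurations $\kappa_0,\kappa_1$ that differ only at~$o$, with the following property. If $\Phi$ is false, then $o$ never switches and the run ends in~$\kappa_0$. If $\Phi$ is true, then $o$ switches exactly once and the run ends in~$\kappa_1$.
\end{lemma}

\subsection{The \NSA{} implicitly evaluates formulas}\label{sub:ports}

We turn an arbitrary switching circuit into a network in which potentials play the role of values. A node with a large supply seeks the lower of two potentials and acts as an \AND-gate. A node with a large demand acts as an \OR-gate.

Number the gates $v_1,\dots,v_N$ so that every input of a gate is a constant or a gate of larger index. Each gate has one \emph{port} for each of its two inputs. We give the $R=2N$ ports distinct \emph{ranks} $1,\dots,R$, such that gates of higher priority have ports of smaller rank. Let $U=3R^2$.

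The network has a node for each gate and for each constant. The supply of $v_i$ is $2^iU$ for an \AND-gate and $-2^iU$ for an \OR-gate. Node $\one$ has supply $2^{N+1}U$, and the root $\zero$ balances the total. There is an arc $(\one,\zero)$ of cost~$K$.

The port of rank $\rho$ between an \AND-gate $v$ and its input $p$ is shown in Figure~\ref{fig:port}. It has a node $w$ of supply $\eps=R+1-\rho$ and a node $z$ of supply $-2\eps$. It has three arcs $a=(v,w)$, $m=(w,p)$, $l=(p,z)$ of cost~$0$, and a directed $w$-$z$-path $P$ of total cost~$\sigma$ whose inner nodes are new and have supply~$0$. For an \OR-gate, we reverse all arcs of the port and negate its supplies. This leaves the flows unchanged and replaces $d$ by $-d$ in all formulas for gains, so we only describe \AND-gates from now on.

We use two choices of the remaining parameters.
\begin{itemize}
\item In the network $G_1$, we have $K=1$, and $P$ consists of $R\rho$ arcs of cost~$0$.
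\item In the network $G_2$, we have $K=2R+1$, and $P$ is a single arc of cost~$\rho$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,baseline=-0.6cm]
\node (v) at (0,0) {$v$};
\node (w) at (1.5,0) {$w$};
\node (p) at (3.3,0) {$p$};
\node (z) at (2.4,-1.2) {$z$};
\draw[->] (v) -- node[above] {$a$} (w);
\draw[->] (w) -- node[above] {$m$} (p);
\draw[->] (p) -- node[right] {$l$} (z);
\draw[->,dashed] (w) -- node[left] {$P$} (z);
\end{tikzpicture}
\quad
{\small
\begin{tabular}{l|l|l}
state & tree arcs and flows & gains of the other arcs\\ \hline
closed & $l:\eps$,\quad $P:\eps$ & $a:\Delta-\sigma$,\quad $m:\sigma$\\
ajar & $a:\eps$,\quad $P:2\eps$ & $m:\Delta$,\quad $l:\sigma-\Delta$\\
open & $a,m:{}\geq U$,\quad $P:2\eps$ & $l:\sigma$
\end{tabular}}
\caption{A port of an \AND-gate and its three states. Here $\Delta=d(v)-d(p)$.}\label{fig:port}
\end{figure}

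A tree is \emph{regular} if it contains $(\one,\zero)$ and every gate has one open port and one port that is closed or ajar. The open ports define a configuration of the circuit. The initial tree represents the initial configuration, with all other ports closed. For Bland's rule, we list all arcs $m$ first, then the arcs $a$ and $l$ by increasing rank, and then the remaining arcs.

A switch is simulated by three pivots: the closed port becomes ajar, then it opens while the other port becomes ajar, and finally the other port closes. The first pivot is where we impose the priorities. The larger the rank, the smaller is its step size, the longer is its cycle in~$G_1$, and the smaller is its gain in~$G_2$.

\begin{lemma}\label{lem:sim}
Consider Bland's rule, steepest edge, or greatest improvement on~$G_1$, or Dantzig's rule on~$G_2$. The \NSA{} performs the switches of the run in the correct order, with three pivots per switch. On $G_2$ it then performs $R$ further pivots. An arc $a$ enters exactly when its gate is about to switch to its port. The final tree can be computed in polynomial time from the final configuration, and it contains the arcs $a$ of exactly the selected inputs. All visited trees are positive, and all entering arcs are unique.
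\end{lemma}

Apply this to the circuit of Lemma~\ref{lem:circuit}, and let $e$ be the arc $a$ of the initially closed port of~$o$. If $\Phi$ is false, then $e$ never enters. If $\Phi$ is true, then $e$ carries flow in the final solution. This proves Theorem~\ref{thm:main} for the first four rules.

\subsection{Cunningham's rule}\label{sub:cun}

Cunningham's rule considers every arc in every round, so it would pass through the ports above almost at once. We therefore attach the arcs $l$ of the counter to its lowest level. The potential there oscillates with a slightly larger amplitude than at the inputs of any level that is waiting to switch, and this keeps closing the ports of such levels.

Take the circuit described before Lemma~\ref{lem:latch}, with two changes. First, $A_{k+1}$ and $B_{k+1}$ become two new constants. Second, the circuits for the signals read each counter gate $X$ through two additional fast gates, as $\OR(\AND(X,\one),\zero)$. Number the $N$ gates as before, and give them the supplies $\pm2^iU$ as before, now with $U=12k$. The nodes $\one$ and $A_{k+1}$ have supply $2^{N+1}U$, the node $B_{k+1}$ has supply $-2^{N+1}U$, and $\zero$ balances the total. With $M=2^{k+1}$, the network $G_3$ has the following arcs.
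\begin{itemize}
\item The arc $(\one,\zero)$ has cost~$1$, and the arcs $(A_{k+1},\zero)$ and $(\zero,B_{k+1})$ have cost~$M$. These three are always in the tree.
\item For $2\leq i\leq k$, the gates $A_i$ and $B_i$ have ports with $\eps=1$, in which $P$ is a single arc of cost~$0$. The arc $a$ now has cost~$2^i$. The arc $l$ is now $(B_1,z)$ in the ports of $B_i$, and $(z,A_1)$ in the ports of~$A_i$.
\item Every other gate $v$ has one arc for each input $p$, namely $(v,p)$ for an \AND-gate and $(p,v)$ for an \OR-gate. Its cost is $2$ if $v\in\{A_1,B_1\}$ and $0$ otherwise. The arc of the selected input is in the tree.
\end{itemize}
Initially, all ports are open or closed. For $i=k,\dots,1$, the gate $A_i$ initially selects its input of lower potential, and $B_i$ its input of higher potential. Each latch $L_i$ selects $S_i$. A round scans the arcs in four phases:
\begin{enumerate}
\item[(I)] the arcs of $B_1$ and $A_1$ to their inputs;
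\item[(II)] those of the fast gates in topological order, then those of $L_{n+1},\dots,L_0$;
\item[(III)] all arcs $P$, then all arcs $a$;
\item[(IV)] for $i=2,\dots,k$: the four arcs $l$ of level~$i$, then the four arcs $m$ of level~$i$.
\end{enumerate}
The three arcs at the root may be placed anywhere.

\begin{lemma}\label{lem:cun}
With Cunningham's rule on $G_3$, all visited trees are positive. In each round $\tau=0,\dots,2^{k-1}-1$, the gates $A_1$ and $B_1$ switch, and the latches execute instruction~$\tau$. No latch switches afterwards.
\end{lemma}

Let $e=(r_{n+1},L_{n+1})$. By Lemma~\ref{lem:program}, this arc never enters if $\Phi$ is false, and it carries flow in the final solution if $\Phi$ is true. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:concl}

All three algorithms studied by Disser and Skutella are as mighty as a polynomial-space algorithm can be. For the \SA, this holds for five pivot rules and already on networks.

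We have not treated Zadeh's least-entered rule or any randomized rule. The difficulty with Zadeh's rule is that the arcs of a port stay basic for a long time while it is open. They then have low entry counts, and the rule would reopen the port too early. It would also be interesting to know for which other natural tie-breaking rules the \SSPA{} is \PSPACE-mighty.

\begin{thebibliography}{99}
\small
\bibitem{APR} I.~Adler, C.~Papadimitriou, and A.~Rubinstein. On simplex pivoting rules and complexity theory. In \emph{Proc.\ IPCO}, pages 13--24, 2014.
\bibitem{AC} D.~Avis and V.~Chv\'atal. Notes on Bland's pivoting rule. \emph{Math.\ Programming Study}, 8:24--34, 1978.
\bibitem{AF} D.~Avis and O.~Friedmann. An exponential lower bound for Cunningham's rule. \emph{Math.\ Programming}, 161:271--305, 2017. arXiv:1305.3944.
\bibitem{Cun} W.~H. Cunningham. Theoretical properties of the network simplex method. \emph{Math.\ Oper.\ Res.}, 4:196--208, 1979.
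\bibitem{DM23} Y.~Disser and N.~Mosis. A unified worst case for classical simplex and policy iteration pivot rules. In \emph{Proc.\ ISAAC}, 2023. arXiv:2309.14034.
\bibitem{DM26} Y.~Disser and N.~Mosis. Wolfe's minimum-norm-point method generalizes the simplex method. arXiv:2611.12680, 2026.
\bibitem{DS} Y.~Disser and M.~Skutella. The simplex algorithm is NP-mighty. \emph{ACM Trans.\ Algorithms}, 15(1), article~5, 2018. arXiv:1311.5935.
\bibitem{EK} J.~Edmonds and R.~M. Karp. Theoretical improvements in algorithmic efficiency for network flow problems. \emph{J.~ACM}, 19:248--264, 1972.
\bibitem{FIS} J.~Fearnley, R.~Ibsen-Jensen, and R.~Savani. One-clock priced timed games are PSPACE-hard. In \emph{Proc.\ LICS}, 2020. arXiv:2001.04458.
\bibitem{FS} J.~Fearnley and R.~Savani. The complexity of the simplex method. In \emph{Proc.\ STOC}, pages 201--208, 2015.
\bibitem{Fri} O.~Friedmann. A subexponential lower bound for Zadeh's pivoting rule for solving linear programs and games. In \emph{Proc.\ IPCO}, pages 192--206, 2011.
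\bibitem{GS} D.~Goldfarb and W.~Y. Sit. Worst case behavior of the steepest edge simplex method. \emph{Discrete Appl.\ Math.}, 1:277--285, 1979.
\bibitem{Jer} R.~G. Jeroslow. The simplex algorithm with the pivot rule of maximizing criterion improvement. \emph{Discrete Math.}, 4:367--377, 1973.
\bibitem{KM} V.~Klee and G.~J. Minty. How good is the simplex algorithm? In \emph{Inequalities III}, pages 159--175. Academic Press, 1972.
\bibitem{Orl} J.~B. Orlin. A polynomial time primal network simplex algorithm for minimum cost flows. \emph{Math.\ Programming}, 78:109--129, 1997.
\bibitem{SM} L.~J. Stockmeyer and A.~R. Meyer. Word problems requiring exponential time. In \emph{Proc.\ STOC}, pages 1--9, 1973.
\bibitem{Zad} N.~Zadeh. A bad network problem for the simplex method and other minimum cost flow algorithms. \emph{Math.\ Programming}, 5:255--266, 1973.
\end{thebibliography}

\appendix

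\section{Omitted proofs of Section~\ref{sec:ssp}}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
For a real number $\mu\in[0,2^nk]$, let $\mu_n=\mu$ and $\mu_{i-1}=\min\{\mu_i,2^ik-\mu_i\}$. Define $f^\mu$ on the arcs outside $H$ as follows. At level~$i$, the straight arcs carry $\min\{\mu_i,2^{i-1}k\}$ and the crossing arcs carry $\max\{0,\mu_i-2^{i-1}k\}$. The terminal arcs of index $j$ carry $\min\{1,\max\{0,\mu_0-j+1\}\}$. With $H$ contracted to a node, $f^\mu$ is an $s_n$-$t_n$-flow of value~$\mu$. It is affine in $\mu$ between consecutive integers. As $\mu$ increases, $\mu_0$ moves at unit speed from $0$ to~$k$, back to~$0$, and so on, making $2^n$ passes in total.

We show by induction that the flow outside $H$ is $f^\nu$ after $\nu$ iterations. Given this for some $\nu<2^nk$, let $\mu=\nu+\frac12$, so that no $\mu_i$ is an integer. Put $d(s_i)=2\mu_i$, $d(t_i)=-2\mu_i$, and $d=0$ on~$H$. The reduced costs $c(u,u')-d(u)+d(u')$ vanish in~$H$. For straight, crossing, and terminal arcs, they are, respectively,
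\[
2(\mu_{i-1}-\mu_i),\qquad 2(2^ik-\mu_i-\mu_{i-1}),\qquad 2j-1-2\mu_0 .
\]
If $\mu_i<2^{i-1}k$, then the straight arcs of level $i$ have reduced cost zero, and the crossing arcs have positive reduced cost and are empty. Otherwise, the crossing arcs have reduced cost zero, and the straight arcs have negative reduced cost and are saturated. The terminal arcs of index $j=\mu_0+\frac12$ have reduced cost zero. Those of smaller index have negative reduced cost and are saturated, and those of larger index have positive reduced cost and are empty.

Hence all residual arcs have nonnegative reduced cost. The arcs outside $H$ with reduced cost zero form two disjoint paths that join $\{s_n,t_n\}$ to $\{u_j,v_j\}$. They are exactly the arcs on which $f^\nu$ and $f^{\nu+1}$ differ, each by one unit. So one path is residual from $s_n$ to~$H$, and the other from $H$ to~$t_n$. The first ends at $u_j$ if $\mu_0$ is increasing, and at $v_j$ if it is decreasing.

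By assumption, a residual path in $H$ joins the two. Therefore, the residual $s_n$-$t_n$-paths of minimum cost are precisely those that consist of the two paths and a path in~$H$, and the algorithm picks one whose part in $H$ has fewest arcs. It augments one unit, because terminal arcs have capacity~$1$. This is the required push, and the flow outside $H$ becomes $f^{\nu+1}$. After $2^nk$ iterations, the arcs leaving $s_n$ are saturated.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fire}]
We first ignore directions and show that, except for the track and the bypass of~$r$, every simple path between $\alpha_r$ and $\omega_r$ in $H$ is longer than the bypass. Call connectors and bypasses \emph{links}. A simple path between the two nodes consists of whole links and arcs of variables, and it is determined by its sequence of links. Every link has at least five arcs. There are three types of links:
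\begin{itemize}
\item a connector of a read or write rule joins a pair variable $\langle h,c\rangle$ to $h$ or to~$c$;
\item the bypass of such a rule joins $h$ to $c$ and has $14$ arcs;
\item the two links of a step rule join two pair variables.
\end{itemize}
A pair $(h,c)$ belongs to at most one read or write rule, since $h$ and $c$ refer to the same cell in a read rule and to different cells in a write rule. For the same reason, and since the machine is deterministic, a step rule is determined by its two variables.

If $r$ is a step rule, a path with at most $8$ arcs contains exactly one link, which must be one of the two links of~$r$. If $r$ is a read or write rule for $(h,c)$, a path with at most $14$ arcs contains one or two links. A single link must be the bypass of~$r$. If there are two, neither has $14$ arcs. They are then connectors at $h$ and at~$c$ that meet in a pair variable. This variable is $\langle h,c\rangle$, so the path is the track. This proves the claim.

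Now consider the two pushes. If the reversed track is residual, then all literals of $r$ are false and $r$ is not enabled. The first push takes the reversed track and the second takes the track, which restores the flow. Otherwise, the first push takes the bypass, which makes the reversed bypass residual. The second push takes the track if all literals are true, thereby firing~$r$. If not, it takes the reversed bypass.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ssp}]
In a forward sweep as well as in a backward sweep, the two pushes that belong to a rule $r$ are consecutive, and the first of them goes from $\omega_r$ to~$\alpha_r$. By Lemmas~\ref{lem:sweep} and~\ref{lem:fire}, the algorithm thus tries every rule once in each of $2^n$ sweeps. At most one rule is enabled at any time, and it stays enabled until it fires. So the machine is simulated correctly, and every sweep fires at least one rule until the machine halts. If the machine accepts, then $[q^*,1]$ becomes true within $2^n$ sweeps. No rule is enabled from then on, so $e$ carries flow at the end.

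Conversely, the reversed track of a rule is residual only if its connectors carry flow, which requires that the rule has fired before. Hence the first use of $e$ is the firing of a rule that contains $[q^*,1]$. Such a rule is a write rule and fires only if the machine accepts.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:ns}}

\begin{proof}[Proof of Lemma~\ref{lem:program}]
Let $F_0=\varphi$, and let $F_i(x_{i+1},\dots,x_n)$ be the formula $\forall x_i\,\neg F_{i-1}$. Since $n$ is even, $F_n$ is equivalent to~$\Phi$. We claim that $\beta_i=F_i(x_{i+1},\dots,x_n)$ immediately before each $\ins{test}(i+1)$. This holds for $i=0$, as every block starts with $\beta_0=1$.

For $i\geq1$, consider the consecutive blocks that share given values of $x_{i+1},\dots,x_n$. Only the last of them contains $\ins{test}(i+1)$ and $\ins{set}(i)$, and both come after its $\ins{test}(i)$. So $\beta_i=1$ at the start of these blocks. Until $\ins{test}(i+1)$, it is affected only by $\ins{test}(i)$, which occurs once with $x_i=0$ and once with $x_i=1$. By induction, $\beta_i$ remains $1$ exactly if $F_{i-1}$ is false both times. This proves the claim.

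The only instruction that can change $\beta_{n+1}$ is the single $\ins{test}(n+1)$, and it does so exactly if $F_n$ is true.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:latch}]
A latch $L_i$ with $s_i=r_i=y_i=0$ has the input values $(0,0)$ and is stable. Under $\ins{set}(i)$, the latch $L_i$ has the input values $(1,0)$ and is unstable exactly if $\beta_i=0$. The case of $\ins{clear}$ is symmetric.

Under $\ins{test}(i)$, the latch $L_{i-1}$ has the input values $(0,1)$. It has the value $1-\beta_{i-1}$ and is unstable exactly if $\beta_{i-1}=1$. The latch $L_i$ then has the input values $(1-\beta_{i-1},1)$, and it is unstable exactly if $\beta_{i-1}=\beta_i=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
Every run is finite. Indeed, a gate switches at most once while none of its ancestors switches, and we can use induction along a topological order.

\emph{The counter.} It does not depend on the other gates. Suppose that it shows $t<2^k-1$. The gates $A_i$ and $B_i$ are both stable if $t_i=1$ and both unstable if $t_i=0$. Let $j$ be the least index with $t_j=0$. The next counter gate to switch is~$B_j$. Then all counter gates of level at most $j$ have the value~$0$, and those below level $j$ are stable. So the next one is~$A_j$. The values of $A_j$ and $B_j$ have now been complemented. Every lower counter gate copies one of them through unchanged selections and is complemented as well. Hence the counter shows $t+1$. After it has shown $2^k-1$, the gate $A_{k+1}$ switches, and all counter gates take the value~$0$.

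\emph{The latches.} A latch or counter gate switches only when all fast gates are stable. Unless the counter shows an odd number, $A_1$ has the value~$0$, so the signals encode $\ins{idle}$ and no latch switches. If it shows $2\tau+1$, Lemma~\ref{lem:latch} applies to instruction~$\tau$. Two latches are unstable only for $\ins{test}(i)$ with $\beta_i=\beta_{i-1}=1$. In this case $L_i$ switches first, by priority, and $L_{i-1}$ follows, again by Lemma~\ref{lem:latch}. Repeating an instruction has no effect, so all latches are then stable and the counter proceeds. Thus the run executes the program, and Lemma~\ref{lem:program} shows that $o=L_{n+1}$ switches as claimed. When the run ends, every gate has the value~$0$.

\emph{The final configuration.} Add a gate $Z=\OR(\zero,\one)$ that initially selects~$\zero$. For every old gate $g\neq A_{k+1}$, replace each of its two inputs $p$ by a new gate $\OR(p,Z)$ that initially selects~$p$. We say that these two gates \emph{feed}~$g$. In order of decreasing priority, we take
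\begin{enumerate}
\item the two gates that feed $o$;
\item the old gates, in their old order;
\item the other feeding gates, in reverse topological order of the gates they feed, and first inputs before second inputs;
\item the gate $Z$.
\end{enumerate}
While $Z$ has the value~$0$, the feeding gates are stable and pass on their first input. So the old run is reproduced, and then $Z$ switches. The two gates that feed $o$ switch next. From then on $o$ has the input values $(1,1)$ and keeps its selection.

The other old gates $g\neq A_{k+1}$ are now handled in reverse topological order. When the turn of $g$ comes, its old ancestors still have the value~$0$. All feeding gates that read $g$ already select~$Z$, so changes of $g$ have no further effect. The first gate that feeds $g$ switches, and $g$ has the input values $(1,0)$. Switching if necessary, $g$ then selects its first input if it is an \OR-gate, and its second input otherwise. Then the second feeding gate switches, and $g$ has the input values $(1,1)$ for good. In the end, every selection except that of $o$ is known in advance.
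\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
\emph{Regular trees are positive.} In a regular tree, every gate hangs below its selected input. The subtree below the arc $a$ or $m$ of the open port of $v_i$ consists of~$v_i$, gates of smaller index, and nodes of ports. The absolute supplies of all port nodes sum to at most~$U$. So the supply of the subtree has the sign of $b(v_i)$, and its absolute value is at least
\begin{equation}\label{eq:flow}
2^iU-\sum_{j=1}^{i-1}2^jU-U=U .
\end{equation}
The same estimate applies to the arc $(\one,\zero)$. The other flows in Figure~\ref{fig:port} are immediate.

\emph{Gains.} The potential of a gate is $K$ times its value. Hence $\Delta\in\{-K,0,K\}$ for every port, and $\Delta=K$ holds exactly for the unselected port of an unstable gate. In a closed port, we have $d(z)=d(p)$ and $d(w)=d(p)+\sigma$. Otherwise, we have $d(w)=d(v)$ and $d(z)=d(v)-\sigma$, and $\Delta=0$ if the port is open. This gives the gains in Figure~\ref{fig:port}.

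By Proposition~\ref{prop:pivot}, the following pivots lead from a regular tree to a regular tree.
\begin{itemize}
\item \emph{Preparing:} $a$ enters at a closed port and $l$ leaves, so the port becomes ajar. The step size is~$\eps$.
\item \emph{Switching:} $m$ enters at an ajar port and the arc $m$ of the gate's other port leaves. The former port becomes open and the latter ajar. The step size is at least~$U$.
\item \emph{Closing:} $l$ enters at an ajar port and $a$ leaves. The step size is~$\eps$.
\end{itemize}
Only switching pivots change the configuration.

\emph{The network $G_2$.} Suppose that no port is ajar and some gate is unstable. The preparing pivots of unstable gates have gain $K-\rho>R$, and all other gains are at most~$R$. So Dantzig's rule prepares the unstable gate of highest priority. Its switching pivot then has gain~$K$, which is the unique maximum. Afterwards, the gate's other port is ajar with $\Delta=-K$. Its closing pivot has gain larger than~$K$, again the unique maximum. Thus the switch is completed in three pivots, and no port is ajar.

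Once all gates are stable, each port has exactly one improving arc, of gain~$\rho$. It is $m$ for a closed port and $l$ for an open port. Exchanging this arc for $P$ gives a positive tree: the arc $l$ carries $2\eps$, and $m$ carries $\eps$ plus the flow on~$a$. After this pivot, we have $d(w)=d(z)=d(p)$, and no potential outside the port has changed. The arc $P$ has gain $-\rho$, and $a$ has gain $\Delta\leq0$. So the algorithm performs one such pivot per port, by decreasing rank, and stops.

\emph{The network $G_1$.} Here $\sigma=0$. The improving arcs are those of the preparing and switching pivots with $\Delta=1$, and of the closing pivots with $\Delta=-1$. Each has gain~$1$, and each port has at most one of them. Assign rank $0$ to switching pivots, and the rank of their port to the others. We claim that all three rules choose an available pivot of least rank.

For Bland's rule, this follows from the list. For greatest improvement, it follows from the step sizes, which are at least $U>R$ for rank~$0$ and equal to $R+1-\rho$ for rank $\rho\geq1$. For steepest edge, note that the cycle of each pivot consists of three parts: four single arcs in the ports of its gate, the path $P$ if the rank is positive, and the tree path between the two inputs of the gate. The last part has at most $2(N-1)+1=R-1$ arcs. So the cycle of a pivot of rank $\rho\geq0$ has between $R\rho+4$ and $R\rho+R+3$ arcs. These ranges are disjoint and increase with~$\rho$, which proves the claim.

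In particular, each preparing pivot is immediately followed by the corresponding switching pivot. We treat the two as one step and prove the following invariant. Between steps, every ajar port has $\Delta=-1$, and no ancestor of its gate has switched since the port became ajar.

Given the invariant, the unselected port of every unstable gate is closed. So the next step either closes a port, which preserves the invariant, or switches the unstable gate $g$ of highest priority. In the latter case, the other port of $g$ becomes ajar with $\Delta=-1$. It remains to exclude that $g$ is an ancestor of a gate $v$ with an ajar port. If it were, then neither $g$ nor any of its ancestors would have switched since $v$ last did. So $g$ was already unstable when $v$ switched, and $v$ has higher priority than~$g$. But then the closing pivot of $v$ has smaller rank than the preparing pivot of~$g$, a contradiction.

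The algorithm therefore reproduces the run. It stops when all gates are stable and no port is ajar, having performed three pivots per switch.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cun}]
\emph{Trees and pivots.} We describe the state of a port by its set of tree arcs. We consider trees in which the port of a selected input is in state $\{a,m,P\}$ or $\{a,m,l\}$, and every other port is in state $\{P,l\}$, $\{a,P\}$, or $\{m,l\}$. Every gate hangs below its selected input, and no gate hangs below a node $z$ or below an unselected port.

All these trees are positive. The estimate~\eqref{eq:flow} covers the arcs that attach gates and constants, since the port nodes have total absolute supply at most $12k=U$. The remaining tree arcs carry $1$ or~$2$.

By Proposition~\ref{prop:pivot}, a pivot at a gate without ports switches that gate, and a pivot in a selected port exchanges $P$ and~$l$. Now consider the unselected port of~$B_i$, with input~$p$, and let $p'$ be the selected input. In the three states listed above, $d(w)$ equals $d(B_1)$, $d(p')$, and $d(p)$, respectively. The possible pivots are as follows.
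\begin{center}
\begin{tabular}{c|c|c|l}
state & entering arc & gain & result\\ \hline
$\{P,l\}$ & $a$ & $d(p')-d(B_1)$ & $\{a,P\}$\\
$\{P,l\}$ & $m$ & $d(B_1)-d(p)$ & $\{m,l\}$\\
$\{a,P\}$ & $l$ & $d(B_1)-d(p')$ & $\{P,l\}$\\
$\{m,l\}$ & $P$ & $d(p)-d(B_1)$ & $\{P,l\}$\\
$\{a,P\}$ & $m$ & $d(p')-d(p)$ & $B_i$ switches\\
$\{m,l\}$ & $a$ & $d(p')-d(p)$ & $B_i$ switches
\end{tabular}
\end{center}
When $B_i$ switches, its other port goes from $\{a,m,P\}$ to $\{a,P\}$, or from $\{a,m,l\}$ to $\{m,l\}$. For $A_i$, the same holds with $-d$ in place of $d$ and $A_1$ in place of~$B_1$. So every pivot stays within our class of trees, and only switches change the potentials of gates.

\emph{The counter.} We now say that the counter shows $t$ if the following holds for all $i\leq k$. If $t_i=1$, then $A_i$ selects its input of higher potential and $B_i$ its input of lower potential. If $t_i=0$, the selections are the opposite ones. The potential of $A_i$ is that of its selected input minus~$2^i$, and for $B_i$ it is plus~$2^i$. Downward induction on $i$ gives
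\[
d(A_i)=-d(B_i)=(2t_i-1)D_i,\qquad\text{where}\quad D_i=M+\sum_{j=i}^k(1-2t_j)2^j\geq2 .
\]
By this symmetry, the gains at $A_i$ obey the same formulas as those at~$B_i$, and we only state the latter. A level $i$ with $t_i=1$ has no improving switch. For a level $i\geq2$ with $t_i=0$, we have $d(p')=-d(p)=D_{i+1}$ and $D_1-D_{i+1}\geq2^i-\sum_{j=1}^{i-1}2^j>0$. Hence
\begin{equation}\label{eq:dither}
d(B_1)<d(p)<d(p')\quad\text{if } t\text{ is odd},\qquad d(p)<d(p')<d(B_1)\quad\text{if } t\text{ is even}.
\end{equation}
If both gates switch at the least level $j$ with $t_j=0$, then the signs of the potentials at levels $j,j-1,\dots,1$ are reversed, so the counter shows $t+1$.

\emph{One round.} Suppose that the counter shows $2\tau$ at the start of round~$\tau$, as it does for $\tau=0$. The states of the ports may be arbitrary. In Phase~(I), both gates of level~$1$ switch, and the counter shows $t=2\tau+1$.

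In Phase~(II), scanning a fast gate gives it the minimum or maximum of the potentials of its inputs, and later switches of fast gates do not affect these inputs. As $D_i\geq2$, the gates $\OR(\AND(X,\one),\zero)$ obtain the potential $t_i$ for $X=A_i$ and $1-t_i$ for $X=B_i$. The subsequent gates therefore behave as Boolean gates. When the scan reaches the latches, they are in the situation of Lemma~\ref{lem:latch} for instruction~$\tau$. A switch of $L_i$ does not affect the inputs of $L_{i-1},\dots,L_0$. So exactly the latches that are unstable at this moment switch, which executes the instruction.

In Phase~(III), consider an unselected port at a level with $t_i=0$. By the first part of~\eqref{eq:dither}, scanning $P$ turns the state $\{m,l\}$ into $\{P,l\}$, and scanning $a$ then turns $\{P,l\}$ into $\{a,P\}$. Thus no gate switches, and all these ports end in state $\{a,P\}$.

In Phase~(IV), suppose first that $t<2^k-1$, and let $j\geq2$ be the least level with $t_j=0$. No gate below level $j$ switches. At level~$j$, the arcs $l$ of the two unselected ports are not improving. Their arcs $m$ have gain $2D_{j+1}$, which depends only on level $j+1$. So both gates switch, and neither can switch back. The counter now shows $2\tau+2$. For each level $i>j$ with $t_i=0$, the second part of~\eqref{eq:dither} applies. Scanning $l$ turns the state $\{a,P\}$ into $\{P,l\}$, and scanning $m$ turns this into $\{m,l\}$. No further gate switches, and the round ends with the counter showing $2\tau+2$.

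If $t=2^k-1$, then no counter gate ever switches again. The signals keep encoding the last instruction, which is $\ins{idle}$, so no latch switches again either. The algorithm terminates, since all pivots are nondegenerate.
\end{proof}

\section{Omitted proofs of further results}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:path}]
By Lemmas~\ref{lem:circuit} and~\ref{lem:sim}, we can compute in polynomial time the final tree that corresponds to~$\kappa_1$. It is visited if $\Phi$ is true. It is not visited otherwise, because it contains the arc~$e$.

The number of switches has the same parity as the number of gates at which the initial and the final configuration differ. This parity is computable for both $\kappa_0$ and $\kappa_1$, and the two values are different. The number of pivots is three times the number of switches, plus the even number $R$ in the case of~$G_2$. Its parity therefore decides~$\Phi$.
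\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cun}]
Build $G_3$ from the counter alone, with an arbitrary number $k$ of levels. This network has $O(k)$ arcs. The proof of Lemma~\ref{lem:cun} applies with an empty Phase~(II), so each of the first $2^{k-1}$ rounds contains a nondegenerate pivot.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:np}]
Number the arcs from~$1$, add $4^{-j}$ to the cost of the $j$-th arc, and run the algorithm with the perturbed costs. The difference between the costs of two residual paths changes by less than~$1$, so this is a tie-breaking rule for the original costs.

Every cycle of distinct arcs, traversed in either direction, now has nonzero cost. So for every feasible value $F$ there is a unique minimum-cost flow~$f^F$. The flows computed by the algorithm, and those on the segments between consecutive ones, have minimum cost for their value. Hence a given arc is used if and only if $f^F$ is positive on it for some integer~$F$. We can guess $F$ and compute $f^F$ in polynomial time.
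\end{proof}

\end{document}
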